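\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue}
\numberwithin{equation}{section}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{rmk}[thm]{\bf Remark}
\newtheorem{quest}[thm]{\bf Question}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Noncommutative global hypercontractivity]{Global hypercontractivity and Bourgain's theorem for tensor products of finite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
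We determine in what form global hypercontractivity and Bourgain's theorem on Boolean functions of small total influence hold for quantum systems of unbounded local dimension. Read literally, both fail: there are quantum Boolean functions of variance at least $4/5$ and bounded total influence which no bounded set of sites can noticeably bias, even with entanglement. Both become true when restrictions are replaced by matrix coefficients between vectors whose supports overlap in a prescribed set. They then hold for all tensor products of finite von Neumann algebras, with absolute constants. This gives noncommutative versions of theorems of Keevash, Lifshitz, Long and Minzer and of Keller, Lifshitz and Marcus. The recent solution of the quantum KKL conjecture by Jiao, Lin, Luo and Zhou is the case of qubits.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to answer the following question.

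\begin{quest}\label{question}
Do the hypercontractive inequality for global functions and Bourgain's theorem on Boolean functions of small total influence hold for observables on $n$ quantum systems of dimension $q$, with constants independent of both $n$ and $q$?
\end{quest}

Let $\cM_j$, $j\in[n]=\{1,\dots,n\}$, be von Neumann algebras with separable preduals and faithful normal tracial states, and let $(\cM,\tau)$ be their tensor product. We call the indices $j$ \emph{sites}. The main example is $\cM_j=\bM_q$, the algebra of $q\times q$ matrices. For $S\subset[n]$, let $\cM_S$ be the subalgebra generated by the sites in $S$, and let $\cE_S$ be the trace-preserving conditional expectation onto $\cM_S$. Put
$$E_j=\cE_{[n]\setminus\{j\}},\qquad D_j={\rm id}-E_j,\qquad D_S=\prod_{j\in S}D_j,\qquad T_\rho=\prod_{j=1}^n(E_j+\rho D_j).$$
The \emph{influence} of the site $j$ on $x\in\cM$ is $\norm{D_jx}_2^2$, and the \emph{total influence} is $\Inf(x)=\sum_j\norm{D_jx}_2^2$. Following Montanaro and Osborne \cite{MO}, we call a self-adjoint unitary $A\in\cM$ a \emph{quantum Boolean function}. If $A\neq\pm1$, we write
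$$\Var(A)=1-\tau(A)^2,\qquad K(A)=\Inf(A)/\Var(A)\geq1.$$

On the uniform discrete cube, the theorem of Kahn, Kalai and Linial \cite{KKL} provides a site of influence at least $e^{-CK(A)}$, and hence one of influence at least $c\Var(A)(\log n)/n$. The latter bound was conjectured for qubits in \cite{MO}. Versions for $L_p$-influences with $p<2$ were obtained in \cite{RWZ,BGX}. The conjecture itself was recently proved by Jiao, Lin, Luo and Zhou \cite{JLLZ}, who showed that
\begin{equation}\label{jllz}
\max_j\norm{D_jA}_2^2\geq\exp\big(-2^{11}K(A)\big),\qquad A\in\bM_2^{\otimes n}.
\end{equation}
Hypercontractivity and its application to a KKL theorem on $\bM_q^{\otimes n}$ are studied in \cite{DGOYZ}.

Results of this kind necessarily degenerate as $q\to\infty$. If $f\in\bM_q$ is a projection of rank one, then $(1-2f)^{\otimes q}$ has variance close to $1$ and total influence at most $4$, while every influence is at most $4/q$. In the limit, this function is the parity of a Poisson random variable. To our knowledge, no noncommutative result covers this regime, which is the one that Question \ref{question} concerns.

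In the commutative case the regime is well understood. The example above is still local, because fixing one coordinate at a rare value changes it drastically. To measure this effect, set
$$J_S(x)=\max\big\{\norm{\cE_S(|D_Sx|^2)}_\infty,\ \norm{\cE_S(|D_Sx^*|^2)}_\infty\big\},\qquad S\subset[n].$$
For a function on a product probability space, $J_S(x)$ is the largest squared $L_2$-norm of a restriction of $D_Sx$ obtained by fixing the coordinates in $S$. A function is called \emph{global} when these numbers are small. Part (1) of the next theorem is the inequality of Keevash, Lifshitz, Long and Minzer \cite{KLLM}, with the sharp noise rate of Keller, Lifshitz and Marcus \cite{KLM}. Part (2) is due to Bourgain \cite{Bourgain} (see \cite[Chapter 10]{OD}), and part (3) is from \cite{KLLM}. The letters $c,C$ denote positive absolute constants.

\begin{thm}\label{classical}
Let $\cM$ be the algebra of functions on a finite product probability space.
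\begin{enumerate}
\item Let $x=x^*$, $r\geq1$ and $p\geq2$. If $J_S(x)\leq r^{2|S|}\gamma^2$ for all $S$, then $\norm{T_\rho x}_p^p\leq\gamma^{p-2}\norm{x}_2^2$ for $0\leq\rho\leq c\,\frac{\log p}{rp}$.
\item If $A$ is Boolean, $\Var(A)\geq1/2$ and $K=K(A)$, then there is $S$ with $|S|\leq CK$ and $\norm{\cE_SA-\tau(A)}_\infty\geq e^{-CK^2}$.
\item If moreover the space is a biased discrete cube, then there is $S\neq\emptyset$ with $|S|\leq CK$ and $J_S(A)\geq e^{-CK}$.
\end{enumerate}
\end{thm}

All three statements make sense for matrix algebras. Our first result is that all three are false there, whatever the constants. Bourgain's theorem fails even if the sites in $S$ are allowed to be entangled with the others.

\begin{thm}\label{negative}
\begin{enumerate}
\item For every even $q$ there is a nonzero projection $P\in\bM_q^{\otimes(q+1)}$ such that
$$\max_SJ_S(P)\leq\frac{192}{q}\qquad\mbox{and}\qquad\norm{T_\rho P}_4^4\geq\rho^{12}\norm{P}_2^2,\quad0\leq\rho\leq1.$$
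\item There is $q_0$ with the following property. For all integers $q\geq q_0$ and $k\geq1$, there are $n$ and a quantum Boolean function $A\in\bM_q^{\otimes n}$ with $\Var(A)\geq4/5$ and $\Inf(A)\leq16k$ such that, whenever $1\leq|S|\leq kq^{1/20}$,
$$J_S(A)\leq4^{|S|}q^{-k/20}\qquad\mbox{and}\qquad|\omega(A)-\tau(A)|\leq2q^{-k/40}$$
for every state $\omega$ which coincides with $\tau$ on $\cM_{[n]\setminus S}$.
\end{enumerate}
\end{thm}

A different notion of locality is therefore needed. For $y\in\cM$ and $S\subset[n]$, define
\begin{equation}\label{defnorm}
\norm{y}_{[S]}=\sup\big\{|\tau(\zeta^*y\eta)|:\ \zeta\in\cM_F,\ \eta\in\cM_G,\ F\cap G\subset S,\ \norm{\zeta}_2,\norm{\eta}_2\leq1\big\},
\end{equation}
where the supremum is also over the sets $F$ and $G$. We call
$$I_S(x)=\norm{D_Sx}_{[S]}^2$$
the \emph{generalized influence} of $S$ on $x$. One always has $J_S\leq I_S$, with equality in the setting of Theorem \ref{classical} (Lemma \ref{comparison}). Our main theorem shows that, with this notion, the answer to Question \ref{question} is positive, for arbitrary algebras $\cM_j$ and with bounds of the same order as in the commutative case.

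\begin{thm}\label{main}
\begin{enumerate}
\item Let $x\in\cM$, $r\geq1$ and $2\leq p<\infty$. If $I_S(x)\leq r^{2|S|}\gamma^2$ for all $S\subset[n]$, then
$$\norm{T_\rho x}_p^p\leq\gamma^{p-2}\norm{x}_2^2,\qquad0\leq\rho\leq\frac{\log p}{8rp}.$$
\item Let $A\neq\pm1$ be a quantum Boolean function in $\cM$ and let $K=K(A)$. There is a set $S$ with
$$1\leq|S|\leq6K\qquad\mbox{and}\qquad I_S(A)\geq e^{-62K}.$$
\end{enumerate}
\end{thm}

No lower bound on the variance is assumed in (2). Together with Theorem \ref{negative}, it determines how much the literal statement loses in dimension $q$.

\begin{cor}\label{qudits}
Let $A$ and $K$ be as in Theorem \ref{main}(2).
\begin{enumerate}
\item If each $\cM_j$ is a finite direct sum of matrix algebras of size at most $q$, then $J_S(A)\geq e^{-62K}q^{-6K}$ for some $S$ with $1\leq|S|\leq6K$.
\item If $\cM_j=\bM_q$ for all $j$, where $q\geq2$, then
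$$\max_j\norm{D_jA}_2^2\geq\max\Big\{e^{-62K}q^{-6K},\ \frac{\Var(A)\log n}{200\,n\log q}\Big\}.$$
\end{enumerate}
\end{cor}

By Theorem \ref{negative}(2), a factor $q^{-cK}$ in part (1) cannot be avoided. For $q=1$, part (1) gives Theorem \ref{classical}(3). For $q=2$, part (2) gives \eqref{jllz} with $67$ in place of $2^{11}$. When $q$ is a power of $2$, part (2) with other constants can also be deduced from \eqref{jllz} by splitting each site into qubits; that reduction gives nothing independent of $q$.

The main tool is an estimate for the trilinear form $\tau(\zeta^*x\eta)$, Lemma \ref{trilinear}. It rests on the splitting of a multiplication operator into creation, annihilation and preservation parts, familiar from the kernel calculus for Poisson integrals \cite{Meyer}, and on decoupling by a random partition \cite{BT}. The row and column terms in $J_S$ are those of the noncommutative Rosenthal inequality \cite{JX}. The additional terms in \eqref{defnorm} correspond to the mixed flattenings in Khintchine and Rosenthal inequalities for matrix-valued chaos \cite{HP,BLNH}.

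For Theorem \ref{main}(2) we adopt a strategy from \cite{JLLZ}: derivatives of $A$ are tested against their images under the heat semigroup, and the relation $A^2=1$ is played against an upper bound for commutators. The upper bound in \cite{JLLZ} comes from qubit hypercontractivity applied to partial transposes, and it has no dimension-free analogue. We replace it by Corollary \ref{lowdegree}. The example in Theorem \ref{negative}(2) is the parity of a sum of many independent copies of a small projection. It is a finite version of the noncommutative Poisson variables of \cite{JSZ}, arranged like the tribes function of \cite{BL}.

\section{Preliminaries}

\subsection{The Hoeffding decomposition}
We write $\norm{x}_p=\tau(|x|^p)^{1/p}$, $[x,y]=xy-yx$ and $S^c=[n]\setminus S$. Logarithms are natural. The maps $E_j$ are commuting orthogonal projections on $L_2(\cM)$, and they satisfy the Kadison--Schwarz inequality $|E_jx|^2\leq E_j(|x|^2)$. We put $E_Z=\prod_{j\in Z}E_j$.

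Every $x\in\cM$ has the orthogonal decomposition
$$x=\sum_{T\subset[n]}x_T,\qquad x_T=D_T\cE_Tx\in\cM_T.$$
We have $(x^*)_T=(x_T)^*$ and
$$D_Sx=\sum_{T\supset S}x_T,\qquad T_\rho x=\sum_T\rho^{|T|}x_T,\qquad\Inf(x)=\sum_T|T|\,\norm{x_T}_2^2.$$
For real $d\geq0$, let $x^{\leq d}=\sum_{|T|\leq d}x_T$ and $x^{>d}=x-x^{\leq d}$. We write $\deg x\leq d$ if $x=x^{\leq d}$. Clearly,
\begin{equation}\label{markov}
\norm{x^{>d}}_2^2\leq\Inf(x)/d,\qquad d>0.
\end{equation}
With $L=\sum_jD_j$ we have $T_{e^{-t}}=e^{-tL}$. We also use the weighted norms
$$N_a(x)=\Big(\sum_Ta^{|T|}\norm{x_T}_2^2\Big)^{1/2},\qquad a>0.$$
They increase with $a$, and $N_{1/a}$ is dual to $N_a$.

For $y=y^*$, set $\Gamma_j(y)=(D_jy)^2+E_j((D_jy)^2)$. Substituting $y=E_jy+D_jy$, one finds
\begin{equation}\label{gamma}
y\,(D_jy)+(D_jy)\,y-D_j(y^2)=\Gamma_j(y).
\end{equation}

\subsection{Generalized influences}
It is immediate from \eqref{defnorm} that $\norm{y^*}_{[S]}=\norm{y}_{[S]}$ and that $\norm{y}_{[S]}$ increases with $S$. Consequently,
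\begin{equation}\label{monotone}
I_S(x^*)=I_S(x),\qquad I_S(D_jx)\leq I_{S\cup\{j\}}(x).
\end{equation}
The seminorm $y\mapsto\norm{\cE_S(|y|^2)}_\infty^{1/2}$ is not increased by any $E_j$, by the Kadison--Schwarz inequality. Hence
\begin{equation}\label{Jbound}
J_S(y)\leq4^{|S|}\norm{\cE_S(y^2)}_\infty,\qquad y=y^*.
\end{equation}

\begin{lem}\label{comparison}
We have $J_S(x)\leq I_S(x)$. If each $\cM_j$ is a finite direct sum of matrix algebras of size at most $q$, then $I_S(x)\leq q^{|S|}J_S(x)$. If each $\cM_j$ equals $\bM_q$, then $I_S(x)\leq q^{|S|}\norm{D_Sx}_2^2$.
\end{lem}
\begin{proof}
Let $y=D_Sx$. For $F=[n]$ and $G=S$, the supremum in \eqref{defnorm} equals $\norm{\cE_S(y^*y)}_\infty^{1/2}$. The same applies to $y^*$, which proves the first assertion.

Suppose that $\cM_S=\bM_Q$, and let $\zeta,\eta$ be as in \eqref{defnorm}. Regard $\zeta,y,\eta$ as $Q\times Q$ matrices over $\cM_{S^c}$. The entries of $\zeta$ and $\eta$ lie in $\cM_{F\setminus S}$ and $\cM_{G\setminus S}$, and these two sets of sites are disjoint. Thus $\norm{\eta_{bc}\zeta_{ac}^*}_2=\norm{\eta_{bc}}_2\norm{\zeta_{ac}}_2$. Since $\sum_{a,b}\norm{y_{ab}}_2^2=Q\norm{y}_2^2$, and similarly for $\zeta$ and $\eta$, the Cauchy--Schwarz inequality gives
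$$|\tau(\zeta^*y\eta)|\leq\frac1Q\sum_{a,b,c}\norm{\zeta_{ac}}_2\norm{y_{ab}}_2\norm{\eta_{bc}}_2\leq Q^{1/2}\norm{y}_2\norm{\zeta}_2\norm{\eta}_2.$$
This proves the last assertion. For the second, apply this estimate in each matrix summand of $\cM_S$, with the normalized trace. There $Q\leq q^{|S|}$, and the squared $L_2$-norm of the component of $y$ is at most $\norm{\cE_S(y^*y)}_\infty$. Summing over the summands by the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Triple overlaps}
For $\zeta,x,\eta\in\cM$ and $S\subset[n]$, define
$$B_S(\zeta,x,\eta)=\sum_{F\cap T\cap G=S}\tau(\zeta_F^*\,x_T\,\eta_G),$$
where the sum is over triples $(F,T,G)$ of subsets of $[n]$. Then
\begin{equation}\label{sumB}
\tau(\zeta^*x\eta)=\sum_SB_S(\zeta,x,\eta),
\end{equation}
and $B_S(\zeta,x,\eta)=0$ if $\deg\eta\leq d<|S|$. The next lemma says that the term $S=\emptyset$ does not contribute to commutators.

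\begin{lem}\label{cancel}
If $x=x^*$, then
$$\tau(\zeta^*[x,\eta])=\sum_{S\neq\emptyset}\Big(B_S(\zeta,x,\eta)-\overline{B_S(\zeta^*,x,\eta^*)}\Big).$$
\end{lem}
\begin{proof}
We have $\overline{B_S(\zeta^*,x,\eta^*)}=\sum_{F\cap T\cap G=S}\tau(\zeta_F^*\eta_Gx_T)$. It therefore suffices to show that $\tau(uvw)=\tau(uwv)$ for $u\in\cM_F$, $v\in\cM_T$ and $w\in\cM_G$ with $F\cap T\cap G=\emptyset$. For elementary tensors, both traces factor over the sites. At each site at most two of the three factors differ from $1$, so the trace property gives the equality. The general case follows by approximating $u,v,w$ in $L_2$, one at a time.
\end{proof}

\section{Main results}

Both parts of Theorem \ref{main} depend on the following estimate.

\begin{lem}\label{trilinear}
Let $x\in\cM$, and let $\cS$ be a family of sets with $I_S(x)\leq r^{2|S|}\gamma^2$ for all $S\in\cS$. Let $0\leq\rho\leq1$, $0<\eps<1$ and $w>0$, and put
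$$a=(1+\rho r)w+\frac{\rho^2}{1-\eps},\qquad b=\frac{1+\rho r}{w}+\frac{\rho^2}{\eps}.$$
Then, for all $\zeta,\eta\in\cM$,
$$\sum_{S\in\cS}|B_S(\zeta,T_\rho x,\eta)|\leq\gamma N_a(\zeta)N_b(\eta).$$
\end{lem}
\begin{proof}
If a site $j$ belongs to exactly one of the sets $F,T,G$, then $E_j(\zeta_F^*x_T\eta_G)=0$, and so $\tau(\zeta_F^*x_T\eta_G)=0$. Denoting disjoint unions by juxtaposition, we obtain
\begin{equation}\label{expansion}
B_S(\zeta,T_\rho x,\eta)=\sum_{Z,C,R}\rho^{|S|+|C|+|R|}\,\tau\big(\zeta_{SZC}^*\,x_{SCR}\,\eta_{SZR}\big),
\end{equation}
where $S,Z,C,R$ are pairwise disjoint.

Let $X\subset[n]$ be a random set which contains each site independently with probability $\eps$. For disjoint $S$ and $Z$, put
\begin{align*}
\zeta^{S,Z}&=\sum_{C\subset X^c\setminus(S\cup Z)}\Big(\frac{\rho}{1-\eps}\Big)^{|C|}\zeta_{SZC},&
\eta^{S,Z}&=\sum_{R\subset X\setminus(S\cup Z)}\Big(\frac{\rho}{\eps}\Big)^{|R|}\eta_{SZR}.
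\end{align*}
The element $E_ZD_Sx$ is the sum of those $x_T$ with $T\supset S$ and $T\cap Z=\emptyset$. Between $\zeta_{SZC}^*$ and $\eta_{SZR}$, only $T=SCR$ contributes to the trace. For disjoint $C$ and $R$, the event $\{C\subset X^c,\ R\subset X\}$ has probability $(1-\eps)^{|C|}\eps^{|R|}$. Thus \eqref{expansion} becomes
\begin{equation}\label{decoupled}
B_S(\zeta,T_\rho x,\eta)=\rho^{|S|}\sum_{Z\subset S^c}\mathbb{E}\,\tau\big((\zeta^{S,Z})^*(E_ZD_Sx)\,\eta^{S,Z}\big).
\end{equation}

Fix $S$, $Z$ and $X$. Choose an orthonormal basis $(e_i)$ of $L_2(\cM_Z)$ consisting of elements of $\cM_Z$, and expand
$$\zeta^{S,Z}=\sum_ie_i\zeta_i,\qquad\eta^{S,Z}=\sum_ie_i\eta_i,$$
with $\zeta_i\in\cM_{S\cup(X^c\setminus Z)}$ and $\eta_i\in\cM_{S\cup(X\setminus Z)}$. These two sets of sites avoid $Z$, and their intersection is $S$. Therefore
\begin{align*}
\big|\tau\big((\zeta^{S,Z})^*(E_ZD_Sx)\,\eta^{S,Z}\big)\big|&=\Big|\sum_i\tau\big(\zeta_i^*(D_Sx)\eta_i\big)\Big|\\
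&\leq\norm{D_Sx}_{[S]}\,\norm{\zeta^{S,Z}}_2\,\norm{\eta^{S,Z}}_2.
\end{align*}
We insert this in \eqref{decoupled}, sum over $S\in\cS$, and apply the Cauchy--Schwarz inequality. The sum to be estimated is then at most
$$\gamma\Big(\sum_{S,Z}(\rho r)^{|S|}w^{|S|+|Z|}\,\mathbb{E}\norm{\zeta^{S,Z}}_2^2\Big)^{1/2}\Big(\sum_{S,Z}(\rho r)^{|S|}w^{-|S|-|Z|}\,\mathbb{E}\norm{\eta^{S,Z}}_2^2\Big)^{1/2},$$
where both sums now run over all pairs of disjoint sets. By orthogonality and the multinomial theorem, the first sum equals
$$\sum_{S,Z,C}(\rho rw)^{|S|}w^{|Z|}\Big(\frac{\rho^2}{1-\eps}\Big)^{|C|}\norm{\zeta_{SZC}}_2^2=\sum_Fa^{|F|}\norm{\zeta_F}_2^2=N_a(\zeta)^2.$$
In the same way, the second sum equals $N_b(\eta)^2$.
\end{proof}

\begin{cor}\label{lowdegree}
Let $d,\ell\geq0$, $0<\eps\leq1/2$ and $\Lambda=e^{2\eps\ell}(3/\eps)^{d/2}$. Let $x,\eta\in\cM$ with $\deg\eta\leq d$.
\begin{enumerate}
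\item If $I_S(x)\leq\gamma^2$ for $0\leq|S|\leq d$, then $\norm{(x\eta)^{\leq\ell}}_2\leq\gamma\Lambda\norm{\eta}_2$.
\item If $x=x^*$ and $I_S(x)\leq\gamma^2$ for $1\leq|S|\leq d$, then $\norm{[x,\eta]^{\leq\ell}}_2\leq2\gamma\Lambda\norm{\eta}_2$.
\end{enumerate}
\end{cor}
\begin{proof}
Take $\rho=r=1$ and $w=\eps$ in Lemma \ref{trilinear}, so that $a\leq1+4\eps$ and $b=3/\eps$. If $\deg\zeta\leq\ell$, then $N_a(\zeta)N_b(\eta)\leq\Lambda\norm{\zeta}_2\norm{\eta}_2$, and the same bound holds for $\zeta^*$ and $\eta^*$. Now use \eqref{sumB} for (1) and Lemma \ref{cancel} for (2), and take the supremum over such $\zeta$ of norm one.
\end{proof}

The next proposition is not needed for the theorems. Its first part shows that the generalized influences describe exactly the bilinear form of hypercontractivity, up to factors exponential in the degree. Its second part is small-set expansion for global projections.

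\begin{prop}
\begin{enumerate}
\item Let $\mu(x)=\sup\{\norm{x\eta}_2:\deg\eta\leq d,\ \norm{\eta}_2\leq1\}$. If $\deg x\leq d$ and $\gamma^2=\max_SI_S(x)$, then $2^{-d}\gamma\leq\mu(x)\leq8^d\gamma$.
\item If $P$ is a projection and $I_S(P)\leq\gamma^2$ for $|S|\leq d$, then $\norm{P^{\leq d}}_2^2\leq4^d\gamma\,\tau(P)$.
\end{enumerate}
\end{prop}
\begin{proof}
Use Lemma \ref{trilinear} with $\rho=r=w=1$ and $\eps=1/2$, so that $a=b=4$. Taking $\zeta=x\eta$, which has degree at most $2d$, gives $\mu(x)\leq8^d\gamma$. Taking $x=P$ and $\zeta=\eta=P^{\leq d}$ gives
$$\norm{\eta}_2^4=\tau(P\eta)^2\leq\tau(P)\,\tau(\eta^*P\eta)\leq4^d\gamma\,\tau(P)\norm{\eta}_2^2,$$
which proves (2).

For the lower bound in (1), we may assume $|S|\leq d$, since otherwise $D_Sx=0$. Let $\zeta,\eta$ be as in \eqref{defnorm}. A term $\tau(\zeta_{F'}^*x_T\eta_{G'})$ with $F'\subset F$, $G'\subset G$ and $T\supset S$ vanishes unless $G'\subset T\cup(F\cap G)=T$. So $\eta$ may be replaced by $\eta^{\leq d}$, and $\norm{D_Sx}_{[S]}\leq\mu(D_Sx)$. Next, if $\deg\eta\leq d$, expand $\eta=\sum_ie_i\eta_i$ along an orthonormal basis of $L_2(\cM_j)$, with $\eta_i\in\cM_{[n]\setminus\{j\}}$. Then $\deg\eta_i\leq d$ and, for any $y\in\cM$,
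$$\norm{(E_jy)\eta}_2^2=\sum_i\norm{E_j(y\eta_i)}_2^2\leq\mu(y)^2\norm{\eta}_2^2.$$
Hence $\mu(D_jy)\leq2\mu(y)$, and $\mu(D_Sx)\leq2^d\mu(x)$.
\end{proof}

The relation $A^2=1$ enters only through the following lemma.

\begin{lem}\label{onesite}
Let $A$ be a quantum Boolean function and let $\delta=D_jA$. If $\xi=\xi^*\in\cM$ and $E_j\xi=0$, then
$$2\tau(\delta\xi)\leq\norm{\delta}_2\big(\norm{[A,\xi]}_2+3\norm{\delta\xi}_2\big).$$
\end{lem}
\begin{proof}
By \eqref{gamma}, $A\delta+\delta A=\delta^2+E_j(\delta^2)$. Multiply this by $A$ on the left and by $\xi$ on the right, and take traces. Since $\tau(A\delta A\xi)=\tau(\delta\xi)+\tau(A\delta[A,\xi])$, we get
$$2\tau(\delta\xi)=-\tau(A\delta[A,\xi])+\tau(A\delta^2\xi)+\tau(AE_j(\delta^2)\xi).$$
The first two terms are bounded in modulus by $\norm{\delta}_2\norm{[A,\xi]}_2$ and $\norm{\delta}_2\norm{\delta\xi}_2$. In the third we may replace $A$ by $\delta$, because $E_j\xi=0$. As $\norm{\delta}_\infty\leq2$, its modulus is at most $\norm{\delta^2}_2\norm{\xi\delta}_2\leq2\norm{\delta}_2\norm{\delta\xi}_2$.
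\end{proof}

Corollary \ref{lowdegree} will control the low-degree parts of the two products in Lemma \ref{onesite}. To control their high-degree parts, we bound their total influences.

\begin{lem}\label{energy}
Let $A=A^*$ with $\norm{A}_\infty\leq1$, and let $t>0$. Put $\delta_j=D_jA$ and $\xi_j=D_je^{-tL}A$. Then
$$\sum_j\Inf([A,\xi_j])\leq\frac{16\Inf(A)}{t},\qquad\sum_j\Inf(\delta_j\xi_j)\leq\frac{16\Inf(A)}{t}.$$
\end{lem}
\begin{proof}
Put $\beta=(\Inf(A)/t)^{1/2}$. From $xy=(D_kx)y+(E_kx)(D_ky)+(E_kx)(E_ky)$ we obtain
\begin{equation}\label{leibniz}
\norm{D_k(xy)}_2\leq\norm{(D_kx)y}_2+\norm{x}_\infty\norm{D_ky}_2.
\end{equation}
For $z\in\cM$, the Kadison--Schwarz inequality and Lemma \ref{reverse} give
$$\sum_j\big(\norm{z\xi_j}_2^2+\norm{(E_jz)\xi_j}_2^2\big)\leq\tau\Big(z^*z\sum_j\big(\xi_j^2+E_j(\xi_j^2)\big)\Big)\leq\frac{\norm{z}_2^2}{t}.$$
Take $z=D_kA$, note that $D_k\delta_j=z-E_jz$, and sum over $k$. This yields
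$$\sum_{j,k}\norm{(D_kA)\xi_j}_2^2\leq\beta^2,\qquad\sum_{j,k}\norm{(D_k\delta_j)\xi_j}_2^2\leq2\beta^2.$$
Moreover,
$$\sum_{j,k}\norm{D_k\xi_j}_2^2=\sum_T|T|^2e^{-2t|T|}\norm{A_T}_2^2\leq\beta^2.$$
By \eqref{leibniz} and the triangle inequality in $\ell_2$, we conclude that
$$\Big(\sum_j\Inf(A\xi_j)\Big)^{1/2}\leq2\beta,\qquad\Big(\sum_j\Inf(\delta_j\xi_j)\Big)^{1/2}\leq(\sqrt2+2)\beta\leq4\beta.$$
It remains to observe that $[A,\xi_j]=A\xi_j-(A\xi_j)^*$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
(1) Put $y=T_\rho x$. Suppose first that $p=2k\geq4$ is an even integer. We prove the inequality under the weaker assumption
$$\rho r\leq\kappa:=\frac{\log p}{4p}.$$
Note that $\kappa\sqrt p\leq1/(2e)<1/5$. For $1\leq\theta\leq\sqrt p$, we therefore have $2\rho^2\theta\leq2\kappa/5<1/2$. Apply Lemma \ref{trilinear} with $\eps=1/2$ and $w=(\theta^{-1}-2\rho^2)/(1+\rho r)$. Then $a=1/\theta$ and
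$$b=\frac{(1+\rho r)^2\theta}{1-2\rho^2\theta}+2\rho^2\leq\Big(e^{2\kappa}e^{4\kappa/5}+\frac{2\kappa}{5}\Big)\theta\leq e^{4\kappa}\theta.$$
By \eqref{sumB} and duality,
\begin{equation}\label{step}
N_\theta(y\eta)\leq\gamma N_{e^{4\kappa}\theta}(\eta),\qquad\eta\in\cM,\quad1\leq\theta\leq\sqrt p.
\end{equation}
By \eqref{monotone}, the same holds with $y^*$ in place of $y$.

Let $z=\cdots yy^*y$ be the alternating product of $k$ factors which ends in $y$, so that $z^*z=(y^*y)^k$. Since $e^{4\kappa k}=\sqrt p$, we may apply \eqref{step} $k-1$ times, starting from $\theta=1$. As $\rho^2\sqrt p\leq1$, this gives
$$\norm{y}_p^k=N_1(z)\leq\gamma^{k-1}N_{\sqrt p}(y)\leq\gamma^{k-1}\norm{x}_2,$$
as required.

The case $p=2$ is trivial. For any other $p$, let $s$ be the least even integer with $s\geq p$. Then $s\leq2p$, so $\frac{\log p}{8p}\leq\frac{\log s}{4s}$. The inequality thus holds for the exponents $2$ and $s$, and H\"older's inequality gives it for $p$.

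\medskip
(2) Put $I=\Inf(A)$ and $\gamma^2=\max\{I_S(A):1\leq|S|\leq6K\}$. By Lemma \ref{scale}, there is $\lambda\in[1,K]$ such that, with $t=\lambda/K$, the elements $\delta_j=D_jA$ and $\xi_j=D_je^{-tL}A$ satisfy
$$\sum_j\tau(\delta_j\xi_j)=\sum_T|T|e^{-t|T|}\norm{A_T}_2^2\geq\frac{I}{4\lambda^2}.$$
For a sequence $y=(y_j)_{j=1}^n$, write $\norm{y}=(\sum_j\norm{y_j}_2^2)^{1/2}$ and define truncations coordinatewise. Let $u_j=[A,\xi_j]$ and $v_j=\delta_j\xi_j$. Summing Lemma \ref{onesite} over $j$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{lower}
\norm{u}+3\norm{v}\geq\frac{\sqrt I}{2\lambda^2}.
\end{equation}

To bound the left side from above, set
$$d=\frac{2\log(8\lambda)}{t},\qquad\ell=2^{14}K\lambda^3,\qquad\eps=2^{-14}\lambda^{-3}.$$
The functions $\log(8\lambda)/\lambda$ and $\log^2(8\lambda)/\lambda$ decrease on $[1,\infty)$. Hence
$$d+1\leq2K\log8+1\leq6K.$$
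Since $\eps\ell=K$ and $3/\eps\leq(8\lambda)^6$, the constant $\Lambda$ of Corollary \ref{lowdegree} satisfies
\begin{equation}\label{Lambda}
\log\Lambda\leq2K+6K\,\frac{\log^2(8\lambda)}{\lambda}\leq(2+6\log^28)K\leq28K.
\end{equation}

We have $t\ell=2^{14}\lambda^4$. So \eqref{markov} and Lemma \ref{energy} give
\begin{equation}\label{high}
\norm{u^{>\ell}}+3\norm{v^{>\ell}}\leq16\Big(\frac{I}{t\ell}\Big)^{1/2}=\frac{\sqrt I}{8\lambda^2}.
\end{equation}
For the low-degree parts, split $\xi_j=\xi_j^{\leq d}+\xi_j^{>d}$. We have
$$\norm{\xi^{\leq d}}\leq\sqrt I,\qquad\norm{\xi^{>d}}\leq e^{-td}\sqrt I=\frac{\sqrt I}{64\lambda^2}.$$
Corollary \ref{lowdegree}(2) applies to $x=A$. Corollary \ref{lowdegree}(1) applies to $x=\delta_j$, because $I_S(\delta_j)\leq I_{S\cup\{j\}}(A)\leq\gamma^2$ for $|S|\leq d$, by \eqref{monotone}. For the terms containing $\xi_j^{>d}$, we use $\norm{A}_\infty=1$ and $\norm{\delta_j}_\infty\leq2$. Thus
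$$\norm{u^{\leq\ell}}\leq2\gamma\Lambda\sqrt I+2\norm{\xi^{>d}},\qquad\norm{v^{\leq\ell}}\leq\gamma\Lambda\sqrt I+2\norm{\xi^{>d}},$$
and so
\begin{equation}\label{low}
\norm{u^{\leq\ell}}+3\norm{v^{\leq\ell}}\leq5\gamma\Lambda\sqrt I+\frac{\sqrt I}{8\lambda^2}.
\end{equation}
Comparing \eqref{lower} with \eqref{high} and \eqref{low}, we find $20\lambda^2\Lambda\gamma\geq1$. Finally, $20\lambda^2\leq20K^2\leq e^{3K}$, so \eqref{Lambda} gives $\gamma\geq e^{-31K}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{qudits}]
Let $S$ be given by Theorem \ref{main}(2). Part (1) follows from Lemma \ref{comparison}. In case (2), let $\beta=\max_j\norm{D_jA}_2^2$. The same lemma gives
$$\beta\geq\norm{D_SA}_2^2\geq e^{-62K}q^{-6K}\geq q^{-100K}.$$
If $K\geq\frac{\log n}{200\log q}$, the second bound follows from $\beta\geq K\Var(A)/n$. Otherwise, $\beta\geq n^{-1/2}\geq\frac{\log n}{200\,n\log q}$.
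\end{proof}

It remains to construct the examples. The next lemma produces a small projection with small total influence whose probability no small set of sites can raise much. Informally, it detects a rare state spread coherently over many sites.

\begin{lem}\label{projection}
Let $m\geq100$ and $q\geq m^4$. There is a projection $P\in\bM_q^{\otimes(m+1)}$ such that
\begin{enumerate}
\item $0<\tau(P)\leq2/q$ and $\Inf(P)\leq4\tau(P)$;
\item for every set $S$ of sites, there is $b_S\in\cM_{S^c}$ with $P\leq b_S$ and $\tau(b_S)\leq4(1+|S|)^2/m$.
\end{enumerate}
\end{lem}
\begin{proof}
Label the sites $0,1,\dots,m$. Let $f_a$ be a fixed rank-one projection placed at the site $a$, and let $W_a$ be the unitary which exchanges the sites $0$ and $a$. For $1\leq a\leq m$, put $v_a=W_af_0=f_aW_a$. Then $v_a^*v_a=f_0$ and $v_av_a^*=f_a$. Define
$$v=\frac1{\sqrt m}\sum_{a=1}^mv_a,\qquad h=vv^*,\qquad P=\chi_{[1/2,\infty)}(h).$$
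Since $v_av_b^*\in\cM_{\{0,a,b\}}$, we have $\deg h\leq3$.

Let $\sigma=\norm{f_0}_2=q^{-1/2}$. For $a\neq b$, we have $\norm{v_a^*v_b}_2=\norm{f_af_b}_2=1/q$. Hence
$$\norm{v^*v-f_0}_2\leq m/q\leq\sigma/m.$$
The matrices $h$ and $v^*v$ are unitarily equivalent, and $v^*v=f_0v^*vf_0$ commutes with $f_0$. Therefore
$$\norm{h-P}_2=\norm{{\rm dist}(v^*v,\{0,1\})}_2\leq\norm{v^*v-f_0}_2\leq\sigma/m.$$
It follows that $\norm{h}_2\leq1.01\sigma$ and $0.98\sigma\leq\norm{P}_2\leq1.02\sigma$. Moreover,
$$\Inf(P)^{1/2}\leq\sqrt3\,\norm{h}_2+\sqrt{m+1}\,\norm{h-P}_2\leq1.9\sigma\leq2\norm{P}_2.$$
This proves (1).

For (2), write $v=v'+v''$, where $v'$ collects the terms with $a\in S$. Then $\norm{v'}_\infty\leq|S|/\sqrt m$. By the operator Cauchy--Schwarz inequality, $v''(v'')^*\leq\sum_{a\in[m]\setminus S}f_a$. Consequently,
$$P\leq2h\leq4v'(v')^*+4v''(v'')^*\leq\frac{4|S|^2}{m}+4\sum_{a\in[m]\setminus S}f_a=:b_S.$$
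Finally, $\tau(b_S)\leq4|S|^2/m+4m/q\leq4(1+|S|)^2/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
(1) Label the sites $0,1,\dots,q$. Let $e_{ab}$ be the matrix units at the site $0$. For $1\leq a\leq q$, let $r_a$ be a self-adjoint unitary of trace zero at the site $a$. Put
\begin{equation}\label{fingerprint}
w=\sum_{a=1}^qe_{a1}r_a,\qquad P=\frac1q\,ww^*=\frac1q\sum_{a,b=1}^qe_{ab}\,r_ar_b.
\end{equation}
Since $w^*w=qe_{11}$, this is a projection of trace $1/q$. It projects the site $0$ onto a fingerprint state, as in \cite{BCWW}, of the signs $r_a$.

Clearly $\deg P\leq3$, so $J_S(P)=0$ for $|S|>3$. If $|S|\leq3$ and $U=S\setminus\{0\}$, then
$$q\,\cE_{S\cup\{0\}}P=\sum_{a,b\in U}e_{ab}\,r_ar_b+\sum_{a\in[q]\setminus U}e_{aa}$$
has norm at most $3$. Hence $\norm{\cE_SP}_\infty\leq3/q$, and \eqref{Jbound} gives $J_S(P)\leq192/q$. On the other hand, by H\"older's inequality,
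$$\rho^3\tau(P)\leq\tau(P\,T_\rho P)\leq\tau(P)^{3/4}\norm{T_\rho P}_4.$$
This proves (1).

\medskip
(2) Let $m=\lfloor q^{1/4}\rfloor$. Choose $q_0$ so that $m^{1/4}\geq64q^{1/20}$ for all $q\geq q_0$; in particular, $m\geq100$. Let $P$ be given by Lemma \ref{projection}, and put $Q=P^{\otimes k}$ and $\alpha=\tau(Q)\in(0,1/2]$. Then
$$\Inf(Q)=k\Inf(P)\,\tau(P)^{k-1}\leq4k\alpha.$$
Let $U$ be a set of at most $km^{1/4}$ sites of $Q$, and let $U_1,\dots,U_k$ be its parts in the $k$ copies of $P$. Then $Q\leq b_{U_1}\otimes\dots\otimes b_{U_k}$, and the right side is supported off $U$. By the arithmetic--geometric mean inequality, its trace is at most
\begin{equation}\label{dominate}
\Big(\frac{4(1+|U|/k)^2}{m}\Big)^k\leq\Big(\frac{16}{\sqrt m}\Big)^k.
\end{equation}

Let $N=\lceil1/(2\alpha)\rceil\leq1/\alpha$, and let $Q_1,\dots,Q_N$ be copies of $Q$ on disjoint blocks of sites. Define
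$$A=(-1)^{Q_1+\dots+Q_N}=\prod_{i=1}^N(1-2Q_i).$$
This is a quantum Boolean function with $0\leq\tau(A)=(1-2\alpha)^N\leq1/e$. Thus $\Var(A)\geq4/5$, and $\Inf(A)=4N\Inf(Q)\leq16k$.

Let $1\leq|S|\leq kq^{1/20}$, so that $|S|\leq km^{1/4}$. Let $H$ be the set of blocks which meet $S$, and put $A'=\prod_{i\notin H}(1-2Q_i)\in\cM_{S^c}$. The projections $Q_i$ commute, so
$$(A-A')^2\leq4\sum_{i\in H}Q_i.$$
Apply \eqref{dominate} in each block of $H$. Since $|H|\leq|S|$, we obtain $b\in\cM_{S^c}$ with $(A-A')^2\leq b$ and
$$\tau(b)\leq4km^{1/4}\Big(\frac{16}{\sqrt m}\Big)^k\leq\big(64m^{-1/4}\big)^k\leq q^{-k/20}.$$
We have $D_SA=D_S(A-A')$ and $\cE_Sb=\tau(b)$. So \eqref{Jbound} gives $J_S(A)\leq4^{|S|}q^{-k/20}$.

If a state $\omega$ coincides with $\tau$ on $\cM_{S^c}$, then $\omega(A')=\tau(A')$ and
$$|\omega(A-A')|^2\leq\omega\big((A-A')^2\big)\leq\omega(b)=\tau(b).$$
The same bound holds for $\tau$ itself. Hence $|\omega(A)-\tau(A)|\leq2q^{-k/40}$.
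\end{proof}

\begin{rmk}
The projection \eqref{fingerprint} shows concretely what $I_S$ detects and $J_S$ misses. Write $w=\zeta+\eta$, where $\zeta$ consists of the terms with $a\leq q/2$. The supports of $\zeta$ and $\eta$ meet only at the site $0$, and $\norm{\zeta}_2^2=\norm{\eta}_2^2=1/2$. Since $D_0P=P-1/q$ and $\zeta^*\eta=0$, we get $\tau(\zeta^*(D_0P)\eta)=1/4$. Thus $I_{\{0\}}(P)\geq1/4$, whereas $J_{\{0\}}(P)=1/q-1/q^2$.
\end{rmk}

\appendix

\section{Properties of the depolarizing semigroup}

The following reverse Poincar\'e inequality is known for qubits \cite{RWZ,JLLZ}. The usual semigroup proof works in our setting, and we include it.

\begin{lem}\label{reverse}
If $x=x^*\in\cM$, $\norm{x}_\infty\leq1$ and $t>0$, then $\sum_j\Gamma_j(e^{-tL}x)\leq1/t$.
\end{lem}
\begin{proof}
Fix $j$ and $s\geq0$, and let $\Psi=\prod_{k\neq j}e^{-sD_k}$. This map is unital and completely positive, and it commutes with $E_j$. We have
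$$e^{-sL}=e^{-s}\Psi+(1-e^{-s})\Psi E_j,\qquad D_je^{-sL}=e^{-s}\Psi D_j.$$
For $y=y^*$, the Kadison--Schwarz inequality for $\Psi$ gives
$$\Gamma_j(e^{-sL}y)\leq e^{-2s}\Psi(\Gamma_j(y))\leq e^{-sL}\Gamma_j(y).$$
Let $\Gamma=\sum_j\Gamma_j$ and $\Phi(s)=e^{-sL}\big((e^{-(t-s)L}x)^2\big)$ for $0\leq s\leq t$. By \eqref{gamma} and the last inequality,
$$\Phi'(s)=e^{-sL}\Gamma(e^{-(t-s)L}x)\geq\Gamma(e^{-tL}x).$$
Integrating, we obtain $t\,\Gamma(e^{-tL}x)\leq\Phi(t)-\Phi(0)\leq1$.
\end{proof}

The last lemma selects the time used in the proof of Theorem \ref{main}(2).

\begin{lem}\label{scale}
Let $A\neq\pm1$ be a quantum Boolean function and let $K=K(A)$. There is $t\in[1/K,1]$ such that
$$\sum_T|T|e^{-t|T|}\norm{A_T}_2^2\geq\frac{\Inf(A)}{4(Kt)^2}.$$
\end{lem}
\begin{proof}
Denote the left side by $\Var(A)\,g(t)$. We must find $t\in[1/K,1]$ with $g(t)\geq1/(4Kt^2)$. The numbers $\norm{A_T}_2^2/\Var(A)$, $T\neq\emptyset$, form a probability distribution under which $|T|$ has mean $K$. By Jensen's inequality,
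$$\int_{1/K}^\infty g(t)\,dt=\sum_{T\neq\emptyset}e^{-|T|/K}\frac{\norm{A_T}_2^2}{\Var(A)}\geq\frac1e=\int_{1/K}^\infty\frac{dt}{eKt^2}.$$
Hence $g(t)\geq1/(eKt^2)$ for some $t\geq1/K$. If $t\leq1$, we are done. Otherwise,
$$g(1)\geq e^{t-1}g(t)\geq\frac{e^{t-2}}{Kt^2}\geq\frac1{4K},$$
and the time $1$ has the required property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLNH} A. S. Bandeira, K. Lucca, P. Nizi\'c-Nikolac, R. van Handel, \emph{Matrix chaos inequalities and chaos of combinatorial type}, arXiv:2412.18468.

\bibitem{BL} M. Ben-Or, N. Linial, \emph{Collective coin flipping, robust voting schemes and minima of Banzhaf values}, Proc. 26th FOCS (1985), 408--416.

\bibitem{BGX} D. P. Blecher, L. Gao, B. Xu, \emph{Geometric influences on quantum Boolean cubes}, arXiv:2409.00224.

\bibitem{Bourgain} J. Bourgain, \emph{On sharp thresholds of monotone properties}, appendix to E. Friedgut, \emph{Sharp thresholds of graph properties, and the $k$-sat problem}, J. Amer. Math. Soc. \textbf{12} (1999), 1017--1054.

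\bibitem{BT} J. Bourgain, L. Tzafriri, \emph{Invertibility of ``large'' submatrices with applications to the geometry of Banach spaces and harmonic analysis}, Israel J. Math. \textbf{57} (1987), 137--224.

\bibitem{BCWW} H. Buhrman, R. Cleve, J. Watrous, R. de Wolf, \emph{Quantum fingerprinting}, Phys. Rev. Lett. \textbf{87} (2001), 167902.

\bibitem{DGOYZ} Y. Dong, L. Gao, F. Ou, P. Yao, H. Zhou, \emph{Dimension-free approximate tensorization of quantum hypercontractivity for qudit depolarizing semigroups}, arXiv:2606.17729.

\bibitem{HP} U. Haagerup, G. Pisier, \emph{Bounded linear operators between $C^*$-algebras}, Duke Math. J. \textbf{71} (1993), 889--925.

\bibitem{JLLZ} Y. Jiao, W. Lin, S. Luo, D. Zhou, \emph{The quantum KKL conjecture}, arXiv:2609.21900.

\bibitem{JSZ} M. Junge, F. Sukochev, D. Zanin, \emph{Embeddings of operator ideals into $L_p$-spaces on finite von Neumann algebras}, Adv. Math. \textbf{312} (2017), 473--546.

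\bibitem{JX} M. Junge, Q. Xu, \emph{Noncommutative Burkholder/Rosenthal inequalities II: applications}, Israel J. Math. \textbf{167} (2008), 227--282.

\bibitem{KKL} J. Kahn, G. Kalai, N. Linial, \emph{The influence of variables on Boolean functions}, Proc. 29th FOCS (1988), 68--80.

\bibitem{KLLM} P. Keevash, N. Lifshitz, E. Long, D. Minzer, \emph{Hypercontractivity for global functions and sharp thresholds}, J. Amer. Math. Soc. \textbf{37} (2024), 245--279.

\bibitem{KLM} N. Keller, N. Lifshitz, O. Marcus, \emph{Sharp hypercontractivity for global functions}, arXiv:2307.01356.

\bibitem{Meyer} P.-A. Meyer, \emph{Quantum probability for probabilists}, Lecture Notes in Math. \textbf{1538}, Springer, 1993.

\bibitem{MO} A. Montanaro, T. J. Osborne, \emph{Quantum boolean functions}, Chic. J. Theoret. Comput. Sci. (2010), Article 1.

\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean functions}, Cambridge University Press, 2014.

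\bibitem{RWZ} C. Rouz\'e, M. Wirth, H. Zhang, \emph{Quantum Talagrand, KKL and Friedgut's theorems and the learnability of quantum Boolean functions}, Comm. Math. Phys. \textbf{405} (2024); arXiv:2209.07279.

\end{thebibliography}

\end{document}
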